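\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dimtot}{\operatorname{dimtot}}
\newcommand{\bQl}{\overline{\mathbb Q}_\ell}
\newcommand{\bFl}{\overline{\mathbb F}_\ell}

\newtheorem{definition}[subsection]{Definition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\begin{document}
\title[Twist formula without local constants]{The twist formula for the $\varepsilon$-factor of an \'etale sheaf, without local constants}
\author{Claude}
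\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the twist formula of Umezaki, Yang and Zhao. It expresses, through the characteristic class, how the $\varepsilon$-factor of a constructible complex on a smooth projective variety over a finite field changes under tensor product with a smooth sheaf.

Both sides are computed by scaling one rational function. The proof needs no local $\varepsilon$-factors, no product formula, no blow up formula and no pencil separating the characteristic points.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Fix a finite field $k$ of characteristic $p$ and a prime $\ell\neq p$. The coefficient field $\Lambda$ is either finite of characteristic $\ell$ or equal to $\bQl$. Consider a smooth projective $k$-scheme $X$ of pure dimension $d$ and a complex $\F\in D^b_c(X,\Lambda)$. The constant in the functional equation of the $L$-function of $\F$ is
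\begin{equation}
\varepsilon(X,\F)=\det(-\Frob_k;R\Gamma(X_{\bar k},\F))^{-1},
\end{equation}
with $\Frob_k$ the geometric Frobenius.

\subsection{}
T.~Saito \cite{Saito} attaches to $\F$ a $d$-cycle $CC\F$ on the cotangent bundle $T^*X$. Its intersection with the zero section is the characteristic class $cc_X\F\in CH_0(X)$. Through the reciprocity map, a smooth sheaf $\G$ on $X$ gives a character
\[
\det\G\colon CH_0(X)\to\Lambda^\times,\qquad [u]\mapsto\det(\Frob_u;\G_{\bar u}).
\]
The purpose of this paper is to give a simpler proof of the following theorem.

\begin{theorem}[{Umezaki--Yang--Zhao \cite[Theorem 1.5]{UYZ}; see Theorem \ref{thm:twist}}]\label{main}
For every smooth sheaf $\G$ of $\Lambda$-modules of rank $r$ on $X$,
\begin{equation}\label{eq:main}
\det\G(-cc_X\F)=\frac{\varepsilon(X,\F\otimes\G)}{\varepsilon(X,\F)^{r}}\qquad\text{in }\Lambda^\times.
\end{equation}
\end{theorem}

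\subsection{}
Kato and T.~Saito conjectured a formula of this shape, with the Swan class in place of $cc_X\F$ \cite[Conjecture 4.3.11]{KS}. The constant sheaf had been treated by S.~Saito \cite{SSaito} and tame sheaves by T.~Saito \cite{Saito93}. After \cite{UYZ}, Guignard \cite{Guignard} obtained a twist formula on any proper scheme over a perfect field of characteristic $p$. It involves a zero-cycle of his own, which he compares with $cc_X\F$ by appealing to Theorem \ref{main}. Takeuchi's epsilon cycles \cite{Takeuchi} give \eqref{eq:main} modulo roots of unity.

The proof in \cite{UYZ} rests on the local constants of Langlands and Deligne and on the product formula of Deligne and Laumon. It also uses the pencils of Saito and Yatagawa \cite{SY}, which have at most one characteristic point in each fiber, a fibration formula and a blow up formula for cycles on cotangent bundles, and Deligne's theorem that $\chi(X_{\bar k},\F\otimes\G)=r\cdot\chi(X_{\bar k},\F)$.

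None of these results is used here. Like \cite{UYZ}, we use the basic properties of singular support and characteristic cycle, recalled in Theorem \ref{thm:BS}. The remaining tools are standard intersection theory, the formalism of nearby cycles, the Grothendieck--Ogg--Shafarevich formula and the extension theorem of Katz and Gabber.

\subsection{}
The idea is as follows. Take a ratio $f=s_0/s_1$ of general linear forms, with polar divisor $H$ and base locus $A$, and multiply it by a parameter $t$.

On the side of cycles, the graph of $t\,df$ tends to $T^*_XX+2T^*_HX+T^*_AX$ as $t\to0$. Intersecting with $CC\F$ gives
\begin{equation}\label{eq:intro}
cc_X\F-2\,cc_H(\F|_H)+cc_A(\F|_A)=-\sum_u\dimtot\phi_u(\F,f)\cdot[u],
\end{equation}
where $u$ runs through the characteristic points of $f$.

On the side of sheaves, we twist the virtual sheaf $\F\otimes([\G]-r[\Lambda])$ by the Artin--Schreier sheaf of $tf$. Because the second factor has rank zero, the determinant of the cohomology is unramified on the whole projective $t$-line, and hence constant. Comparing $t=0$ with $t=\infty$ gives the multiplicative counterpart of \eqref{eq:intro}. Induction on $d$ then finishes the proof.

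\subsection{}
Several of the ideas come from earlier work. Induction by pencils is the strategy of \cite{SSaito} and \cite{UYZ}. The comparison of $t=0$ with $t=\infty$ is Laumon's method of stationary phase \cite[2.3, 2.4 and 3.4]{Laumon}. Lemmas \ref{lem:local} and \ref{lem:rank} are forms of his results, and Lemma \ref{lem:vanish} is a case of \cite[Th\'eor\`eme 2.4.4]{KL}. We need only their versions in Grothendieck groups, which we prove directly for both kinds of coefficients. The passage from tame to wild ramification in Lemma \ref{lem:rank} is a familiar use of the Katz--Gabber theorem; see \cite{SXY} for a recent instance.

For constant $\F$, the degree of \eqref{eq:intro} is the classical count of singular members of a Lefschetz pencil. Limits of scaled graphs of differentials occur in \cite{Ginsburg} and \cite{KT}. The splitting of a $1$-cycle into horizontal and vertical parts in Proposition \ref{prop:cycles} is borrowed from the fibration formula of \cite[Section 3]{UYZ}. We apply it to a line bundle mapping to $T^*X$ itself, so the cotangent bundle of the blow up never enters the computation.

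\subsection{}
Section \ref{sec:fourier} computes determinants on the projective line. Section \ref{sec:cycles} treats the degeneration of $t\,df$, and Section \ref{sec:pencil} shows that a suitable $f$ exists. Theorem \ref{main} is proved in Section \ref{sec:cc}.

\subsection*{Notation and Conventions}
\begin{enumerate}
\item Enlarging a finite coefficient field changes neither side of \eqref{eq:main}. From now on $\Lambda$ is therefore $\bFl$ or $\bQl$. Sheaves and representations are always defined over a finite extension of $\mathbb F_\ell$ or $\mathbb Q_\ell$. A complex is \emph{smooth} if its cohomology sheaves are lisse.
\item For a profinite group $G$, let $R(G)$ be the Grothendieck ring of its continuous finite-dimensional $\Lambda$-representations. A complex is identified with its class. For $V,W\in R(G)$, we have
\[
\det(VW)=(\det V)^{\dim W}(\det W)^{\dim V}.
\]
\item We put $G_k=\mathrm{Gal}(\bar k/k)$ and $\deg v=[k(v):k]$. For a closed point $v$ of a smooth curve $Y$, let $Y_{(v)}$ be the henselization, $\eta_v$ its generic point and $G_v=\mathrm{Gal}(\bar\eta_v/\eta_v)$. The ring $R(G_v)$ is an $R(G_k)$-algebra. The total dimension on it is $\dimtot=\dim+\Sw$, where $\Sw$ is the Swan conductor.
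\item\label{conv:reduction} A $\bQl$-complex has a model over the ring of integers of a finite extension of $\mathbb Q_\ell$. The stalks of nearby and vanishing cycles of a model are perfect complexes, and their formation commutes with derived reduction modulo the maximal ideal (\cite[Th.\ finitude, 3.2]{SGA4h}, \cite[XIII, 2.1.13]{SGA7}). They therefore vanish if their reductions do. Dimensions and Swan conductors are unchanged by reduction \cite[1.10]{Katz88}.
\item We write $T^*_YX$ for the conormal bundle of a smooth closed subscheme $Y\subseteq X$. Intersections and pull-backs of cycles are the refined ones of \cite[8.1]{Fulton}.
\end{enumerate}

\section{Fourier transform and determinant}\label{sec:fourier}
\subsection{}
The aim of this section is Proposition \ref{prop:det}. Everything before it is valid over $\bar k$ as well as over $k$.

Let $P$ and $P'$ be projective lines with coordinates $x$ and $t$. We put $\A^1=P\setminus\{\infty\}$. Let $0'$, $\infty'$ and $\eta$ be the origin, the point at infinity and the generic point of $P'$. Fix a non-trivial character $\psi\colon\mathbb F_p\to\Lambda^\times$. Let $\Lc$ be the Artin--Schreier sheaf $\Lc_\psi(xt)$ on $\A^1\times\eta$, extended by zero to $P\times\eta$. For $K\in D^b_c(P,\Lambda)$, we put
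\[
\widehat K=R\Gamma(P_{\bar\eta},K\otimes\Lc)\in R(\mathrm{Gal}(\bar\eta/\eta)).
\]
For a closed point $c\in P'$, let $\Psi_c(K)$ be the nearby cycles of $K\otimes\Lc$ for the projection $P\times P'_{(c)}\to P'_{(c)}$. This is a constructible complex on $P_{\bar k}$ with an action of $G_c$, and proper base change gives
\begin{equation}\label{eq:pbc}
\widehat K|_{G_c}=R\Gamma(P_{\bar k},\Psi_c(K)).
\end{equation}
The stalks of $\Psi_c(K)$ above a closed point $v\in P$ are defined as soon as $K$ is given on $P_{(v)}$. They are additive in $K$ and commute with tensoring $K$ by a smooth sheaf.

For a closed point $v\in\A^1$ and a representation $V$ of $G_v$, let $V_!$ be its extension by zero to $P_{(v)}$. Summing over the points $a\in\A^1(\bar k)$ above $v$, we get an $R(G_k)$-linear map
\[
\Phi_v\colon R(G_v)\to R(G_{\infty'}),\qquad V\mapsto\bigoplus_{a\mapsto v}\Psi_{\infty'}(V_!)_a.
\]
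Finally, we put $\phi_v(K)=K_{\bar\eta_v}-K_{\bar v}\in R(G_v)$.

\begin{lemma}\label{lem:vanish}
The complex $\Psi_{\infty'}(K)$ vanishes above every point $v\in\A^1$ such that $K$ is smooth on $P_{(v)}$.
\end{lemma}
\begin{proof}
It is enough to treat $K=\Lambda$. Let $\mathcal N$ be a cohomology sheaf of $\Psi_{\infty'}(\Lambda)$ on $\A^1_{\bar k}$. The inertia group $I\subseteq G_{\infty'}$ acts on it by sheaf automorphisms. Since $\Lc_\psi((x+a)t)\simeq\Lc_\psi(xt)\otimes\Lc_\psi(at)$, translation gives isomorphisms of $I$-modules
\begin{equation}\label{eq:translate}
\mathcal N_{b+a}\simeq\mathcal N_b\otimes\Lc_\psi(at)\qquad(a,b\in\bar k).
\end{equation}
Take $b$ in a dense open subset on which $\mathcal N$ is smooth. Then $\mathcal N_{b+a}\simeq\mathcal N_b$ as $I$-modules for all but finitely many $a$. If $\mathcal N_b\neq0$, the character $\Lc_\psi(at)$ of $I$ occurs in $\mathrm{End}_\Lambda(\mathcal N_b)$ for each such $a$. These characters are pairwise distinct, so this contradicts $\dim\mathcal N_b<\infty$. Hence $\mathcal N_b=0$, and $\mathcal N=0$ by \eqref{eq:translate}.
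\end{proof}

\begin{lemma}\label{lem:local}
Let $K\in D^b_c(P,\Lambda)$ be smooth on a neighborhood of $\infty$.
\begin{enumerate}
\item The character $\det\widehat K$ is unramified at every $c\neq\infty'$, and
\[
\widehat K|_{G_{0'}}=R\Gamma_c(\A^1_{\bar k},K)-K_{\bar\infty}(-1).
\]
\item We have $\widehat K|_{G_{\infty'}}=\sum_{v}\Phi_v(\phi_v(K))$, summed over the closed points of $\A^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K^0$ be the pull-back of $K|_\infty$ by $P\to\mathrm{Spec}\,k$. Since $R\Gamma_c(\A^1_{\bar\eta},\Lc_\psi(xt))=0$, we have $\widehat{K^0}=0$. The cohomology sheaves of $K$ and $K^0$ are isomorphic on $P_{(\infty)}$. So when we subtract \eqref{eq:pbc} for $K^0$ from \eqref{eq:pbc} for $K$, the stalks at $\infty$ cancel:
\begin{equation}\label{eq:affine}
\widehat K|_{G_c}=R\Gamma_c(\A^1_{\bar k},\Psi_c(K))-R\Gamma_c(\A^1_{\bar k},\Psi_c(K^0)).
\end{equation}

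(1) Let $c\neq\infty'$. The sheaf $\Lc_\psi(xt)$ is smooth on $\A^1\times P'_{(c)}$, and a constructible complex is universally locally acyclic over the ground field \cite[Th.\ finitude, 2.16]{SGA4h}. Hence $\Psi_c(K)=K\otimes\Lc_\psi(cx)$ on $\A^1_{\bar k}$, with trivial action of inertia, and likewise for $K^0$. Both assertions now follow from \eqref{eq:affine}, because $R\Gamma_c(\A^1_{\bar k},K^0)=K_{\bar\infty}(-1)[-2]$.

(2) Let $c=\infty'$. By Lemma \ref{lem:vanish}, the last term of \eqref{eq:affine} is zero, and the first is a finite sum of stalks. On $P_{(v)}$, the class of $K$ is the sum of $\phi_v(K)_!$ and the class of a smooth complex with stalk $K_{\bar v}$. By Lemma \ref{lem:vanish} again, the stalks above $v$ contribute $\Phi_v(\phi_v(K))$.
\end{proof}

\begin{lemma}\label{lem:rank}
For $V\in R(G_v)$, we have $\dim\Phi_v(V)=-\deg v\cdot\dimtot V$.
\end{lemma}
\begin{proof}
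By convention (\ref{conv:reduction}), we may assume that $\Lambda=\bFl$. There are $\deg v$ geometric points above $v$, so we may also work over $\bar k$. For $a\in\bar k$, put
\[
\delta_a(V)=\dim\Phi_a(V)+\dimtot V.
\]
This is additive in $V$, and invariant under translations of $\A^1$ for the same reason as \eqref{eq:translate}. We must show that it vanishes.

Let $T\subset\A^1$ be finite, and let $K$ be a smooth sheaf of rank $m$ on $P\setminus T$, extended by zero. The Swan conductor of $K\otimes\Lc$ at $\infty$ is $m$. The Grothendieck--Ogg--Shafarevich formula \cite[X, 7.1]{SGA5} thus reads
\[
\dim\widehat K=m(1-\#T)-m-\sum_{a\in T}\Sw K_{\bar\eta_a}=-\sum_{a\in T}\dimtot K_{\bar\eta_a}.
\]
Together with Lemma \ref{lem:local} (2), this gives
\begin{equation}\label{eq:sum}
\sum_{a\in T}\delta_a(K_{\bar\eta_a})=0.
\end{equation}

Let $\chi$ be a tame character of $G_0$, of order $n$ prime to $p$. Pull back the corresponding Kummer sheaf by $x\mapsto x^n-1$. The result extends smoothly across $\infty$, and its monodromy at each of the $n$ roots of $x^n-1$ is a translate of $\chi$. So \eqref{eq:sum} gives $n\,\delta_0(\chi)=0$. A tame representation is a successive extension of characters, hence every $\delta_a$ vanishes on tame representations.

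By the theorem of Katz and Gabber \cite[Theorem 1.4.1]{Katz86}, any representation $V$ of $G_a$ with finite image is the monodromy at $a$ of a smooth sheaf on $P\setminus\{a,a+1\}$ which is tame at $a+1$. For this sheaf, \eqref{eq:sum} says that $\delta_a(V)=0$.
\end{proof}

\begin{proposition}\label{prop:det}
Let $K$ be a $\mathbb Z$-linear combination of constructible complexes on $P$, each smooth near $\infty$. Suppose given finitely many closed points $v_i\in\A^1$, not necessarily distinct, and elements $V_i\in R(G_{v_i})$ and $W_i\in R(G_k)$ such that $\dim W_i=0$ and
\[
\phi_v(K)=\sum_{v_i=v}V_iW_i\qquad\text{for every closed point }v\in\A^1.
\]
Then $M=R\Gamma_c(\A^1_{\bar k},K)-K_{\bar\infty}(-1)\in R(G_k)$ has dimension $0$, and
\begin{equation}\label{eq:det}
\det M=\prod_i(\det W_i)^{-\deg v_i\cdot\dimtot V_i}.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:local}, the restrictions of $\widehat K$ to $G_{0'}$ and $G_{\infty'}$ are $M$ and $\sum_i\Phi_{v_i}(V_i)W_i$. The latter has dimension $0$. By Lemma \ref{lem:rank}, its determinant is the right hand side of \eqref{eq:det}, and in particular is unramified. With Lemma \ref{lem:local} (1), this shows that $\det\widehat K$ is unramified on all of $P'$. As $P'_{\bar k}$ is simply connected, $\det\widehat K$ is a character of $G_k$. Both $G_{0'}$ and $G_{\infty'}$ surject onto $G_k$, and \eqref{eq:det} follows.
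\end{proof}

\section{A relation between cycles}\label{sec:cycles}
\subsection{}\label{sub:setting}
In this section and the next, the ground field is arbitrary. Let $X\subseteq\mathbb P^N$ be a smooth closed subscheme of pure dimension $d\geq1$. Let $C\subseteq T^*X$ be a closed conical subset of dimension $d$ which contains the zero section. Parts (1) and (2) of the next definition restate the notions of \cite[1.2]{Beilinson} and \cite[Definition 7.1]{Saito}.

\begin{definition}
\begin{enumerate}
\item A pair of morphisms $X\xleftarrow{h}X'\xrightarrow{g}Y$ of smooth schemes is $C$-transversal if, at each geometric point of $X'$, a relation $dh(\xi)=dg(\tau)$ with $\xi\in C$ and $\tau\in T^*Y$ forces $\xi=0$ and $\tau=0$.
\item A smooth closed subscheme $Y\subseteq X$ of pure codimension $m$, possibly empty, is properly $C$-transversal if $C\cap T^*_YX$ lies in the zero section and $\dim(C\times_XY)\leq d-m$.
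\item Two linear forms $s_0,s_1$ form a transversal pencil if the schemes
\[
H=X\cap\{s_1=0\},\qquad A=X\cap\{s_0=s_1=0\}
\]
are smooth of codimensions $1$ and $2$ in $X$, and are properly $C$-transversal.
\end{enumerate}
\end{definition}

\subsection{}\label{sub:pencil}
Fix a transversal pencil, and put
\[
U=X\setminus H,\qquad f=s_0/s_1\colon U\to\A^1,\qquad S=\{u\in U\mid df(u)\in C\}.
\]
Let $\widetilde X\subseteq X\times P$ be the total space $s_0=xs_1$ of the pencil, with projections $\pi\colon\widetilde X\to X$ and $g\colon\widetilde X\to P$. It is smooth, being the blow up of $X$ along $A$. It carries the divisors $\widetilde H=g^{-1}(\infty)\simeq H$ and $E=A\times P$, and we identify the complement of their union with $U$.

Trivialize $\mathcal O(1)$ locally on $X$, so that $s_0$ and $s_1$ become functions, and put $w=1/x$. On two charts of $\widetilde X$, we define a section $\theta$ of $\pi^*T^*X$ and a function $e$:
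\begin{equation}\label{eq:charts}
\begin{aligned}
x\neq\infty&:& s_0-xs_1&=0,&\theta&=ds_0-x\,ds_1,& e&=s_1,\\
x\neq0&:& ws_0-s_1&=0,&\theta&=w\,ds_0-ds_1,& e&=w^2s_0.
\end{aligned}
\end{equation}
On both charts, $e$ is an equation of the divisor $2\widetilde H+E$, and $\theta=e\cdot df$ over $U$. At a point of $\widetilde H$ (respectively $E$), the covector $\theta$ is non-zero and conormal to $H$ (respectively $A$), so it does not lie in $C$. Therefore
\begin{equation}\label{eq:S}
S=\{y\in\widetilde X\mid\theta(y)\in C\}.
\end{equation}

\begin{lemma}\label{lem:finite}
The set $S$ is finite, and $(\pi,g)$ is $C$-transversal on $\widetilde X\setminus S$.
\end{lemma}
\begin{proof}
By \eqref{eq:S}, the set $S$ is closed in the projective scheme $\widetilde X$. It lies in the affine scheme $U$, so it is finite.

Suppose that $d\pi(\xi)=dg(\tau)$ at a point outside $S$, with $\xi\in C$. Then $(\xi,-\tau)$ is conormal to $\widetilde X$ in $X\times P$. It is thus $\lambda$ times the differential of the equation of $\widetilde X$ in \eqref{eq:charts}, for some scalar $\lambda$. In particular $\xi=\lambda\theta$. Since $\theta\notin C$, we get $\lambda=0$.
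\end{proof}

\begin{proposition}\label{prop:cycles}
Let $Z$ be a $d$-cycle supported on $C$, and let $(Z,df)_u$ be its intersection multiplicity with the section $df$ at $u\in S$. Then, in $CH_0(X)$,
\begin{equation}\label{eq:cycles}
(Z,T^*_XX)+2\,(Z,T^*_HX)+(Z,T^*_AX)=\sum_{u\in S}(Z,df)_u\cdot[u].
\end{equation}
The intersections on the left are taken in $T^*X$ and are supported on the zero section.
\end{proposition}
\begin{proof}
Let $L\to\widetilde X$ be the line bundle whose sheaf of sections is the ideal $\mathcal O(-2\widetilde H-E)$, with local basis $e$. The inclusion of this ideal in $\mathcal O$ defines a function $t\colon L\to\A^1$. Multiplication by $df$ sends $e$ to $\theta$ and defines a morphism $\gamma\colon L\to T^*X$. Over $U$, we have $L=U\times\A^1$ and $\gamma=t\,df$. The divisor of $t$ is
\[
D=\widetilde X+2\,L|_{\widetilde H}+L|_E,
\]
where $\widetilde X$ denotes the zero section. By \eqref{eq:charts}, $\gamma$ restricts on these three divisors to the map $\pi\colon\widetilde X\to T^*_XX$, to an isomorphism $L|_{\widetilde H}\to T^*_HX$, and to the blow up $L|_E\to T^*_AX$ of the zero section. All three maps are proper and birational, so
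\begin{equation}\label{eq:limit}
\gamma_*D=T^*_XX+2\,T^*_HX+T^*_AX.
\end{equation}

By \eqref{eq:S}, the set $\gamma^{-1}(C)$ is the union of $\widetilde X$ and the fibers $L_u$ for $u\in S$. Since $\dim L=d+1$, we may write
\[
\gamma^!Z=\beta+\sum_{u\in S}n_u[L_u]\quad\text{in }CH_1(\gamma^{-1}(C)),
\]
with $\beta$ a $1$-cycle on $\widetilde X$. The section $t=1$ of $L$ over $U$ misses $\widetilde X$ and meets each $L_u$ transversally, and its composite with $\gamma$ is $df$. Pulling back along it shows that $n_u=(Z,df)_u$.

We now compute $D\cdot\gamma^!Z$, a class on $|D|\cap\gamma^{-1}(C)=\widetilde X$. We have $D\cdot[L_u]=[u]$. Also $D\cdot\beta=c_1(\mathcal O(D)|_{\widetilde X})\cap\beta=0$, because $D$ is principal. So the image of $D\cdot\gamma^!Z$ in $CH_0(X)$ is the right hand side of \eqref{eq:cycles}. By the projection formula \cite[Proposition 8.1.1]{Fulton} for the proper map $\gamma|_{|D|}$, this image is also $(Z,\gamma_*D)$. By \eqref{eq:limit}, that is the left hand side.
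\end{proof}

\section{Existence of transversal pencils}\label{sec:pencil}
\subsection{}
A transversal pencil is subject to conditions on $H$ and $A$ only. It can therefore be found by a dimension count, in any given projective embedding.

\begin{lemma}\label{lem:pencil}
In the situation of \ref{sub:setting}, a transversal pencil exists if the ground field is infinite.
\end{lemma}
\begin{proof}
Let $V$ be the affine space of linear forms on $\mathbb P^N$, of dimension $N+1$. The pairs $(y,s)\in X\times V$ with $s(y)=0$ form a vector bundle of rank $N$ on $X$. After a local trivialization of $\mathcal O(1)$, the map $(y,s)\mapsto ds(y)$ is a surjection of this bundle onto $T^*X$. The inverse image of $C$ thus has dimension $d+(N-d)=N$, and its image in $V$ is not dense.

Choose a rational point $s_1\in V$ outside this image, which does not vanish identically on the projection to $X$ of any irreducible component of $C$. Then $ds_1\notin C$ at every point of $H$, and $\dim(C\times_XH)\leq d-1$. As $C$ contains the zero section, $H$ is a smooth divisor, and it is properly $C$-transversal.

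The restriction map $C\times_XH\to T^*H$ is then finite \cite[1.2]{Beilinson}. Its image $C'$ is closed and conical, has dimension $d-1$, and contains the zero section. The same argument for $(H,C')$ gives $s_0$ such that $A$ is a smooth, properly $C'$-transversal divisor of $H$, empty if $d=1$. A covector in $C\cap T^*_AX$ restricts to an element of $C'\cap T^*_AH$, which is zero. So it lies in $C\cap T^*_HX$ and is itself zero. Finally, $\dim(C\times_XA)=\dim(C'\times_HA)\leq d-2$.
\end{proof}

\section{Characteristic class and twist formula}\label{sec:cc}
\subsection{}
We return to the finite field $k$. We first state what we need about the singular support $SS\F$ and the characteristic cycle $CC\F$. We write $\phi$ for vanishing cycles.

\begin{theorem}[Beilinson, T.~Saito]\label{thm:BS}
Let $X$ be smooth of pure dimension $d$ over $k$ and let $\F\in D^b_c(X,\Lambda)$. Then $SS\F\subseteq T^*X$ is closed, conical and of pure dimension $d$, and $CC\F$ is a $d$-cycle with integer coefficients supported on it. Both commute with finite extensions of $k$. For $C=SS\F\cup T^*_XX$, the following hold.
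\begin{enumerate}
\item $($\cite[1.3]{Beilinson}$)$ If $X\xleftarrow{h}X'\xrightarrow{g}Y$ is $C$-transversal and $Y$ is a curve, then $\phi(h^*\F,g)=0$ over every closed point of $Y$.
\item $($\cite[Theorems 5.9 and 5.18]{Saito}$)$ Let $f$ be a function defined near a closed point $u$, such that $df$ does not meet $C$ outside $u$. Then
\[
(CC\F,df)_u=-\dimtot\phi_u(\F,f).
\]
\item $($\cite[Theorem 7.6]{Saito}$)$ Let $i\colon Y\to X$ be the immersion of a properly $C$-transversal smooth closed subscheme of codimension $m$. Then
\[
CC(\F|_Y)=(-1)^m\,di_*\,\mathrm{pr}^!CC\F,
\]
where $T^*X\xleftarrow{\mathrm{pr}}T^*X\times_XY\xrightarrow{di}T^*Y$ are the canonical maps.
\end{enumerate}
\end{theorem}

\subsection{}
The references concern finite coefficients. For $\Lambda=\bQl$, the objects $SS\F$ and $CC\F$ are by definition those of the reduction of a model, as in \cite[Section 5]{UYZ}. We fix a model of $\F$ and use its pull-backs on all schemes over $X$. Then (3) is a statement about the reduction, while (1) and (2) pass from the reduction to $\F$ by convention (\ref{conv:reduction}).

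The characteristic class is $cc_X\F=(CC\F,T^*_XX)$. In (3), the inverse image under $di$ of the zero section is $T^*_YX$. Since Gysin maps commute with proper push-forward \cite[Theorem 6.2]{Fulton}, it follows that
\begin{equation}\label{eq:restrict}
i_*cc_Y(\F|_Y)=(-1)^m(CC\F,T^*_YX)\qquad\text{in }CH_0(X).
\end{equation}

\begin{theorem}\label{thm:twist}
Let $X$ be smooth and projective of pure dimension $d$ over a finite field $k$. Let $\F\in D^b_c(X,\Lambda)$ and let $\G$ be a smooth sheaf of rank $r$ on $X$. Put $\G_0=[\G]-r[\Lambda]$ and $M_X=R\Gamma(X_{\bar k},\F\otimes\G_0)\in R(G_k)$. Then
\begin{equation}\label{eq:twist}
\dim M_X=0\qquad\text{and}\qquad\det(\Frob_k;M_X)=\det\G(cc_X\F).
\end{equation}
\end{theorem}

This implies Theorem \ref{main}. Indeed, the right hand side of \eqref{eq:main} is $\det(-\Frob_k;M_X)^{-1}$, and the sign can be dropped when $\dim M_X=0$.

\begin{proof}
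For a closed point $u\in X$, choose a $(\deg u)$-th root of each of the $r$ eigenvalues of $\Frob_u$ on $\G_{\bar u}$. These roots are the values at $\Frob_k$ of continuous characters $\alpha_1,\dots,\alpha_r$ of $G_k$. The element $W_u=\sum_j(\alpha_j-1)\in R(G_k)$ has dimension $0$ and satisfies
\begin{equation}\label{eq:W}
W_u|_{G_{k(u)}}=\G_{0,\bar u},\qquad\det(\Frob_k;W_u)^{\deg u}=\det\G([u]).
\end{equation}

We argue by induction on $d$, for all finite fields at once. If $d=0$, we may assume that $X$ is a single point $u$. Then $cc_X\F=\rank\F\cdot[u]$ and $M_X=(\Ind_{G_{k(u)}}^{G_k}\F_{\bar u})\cdot W_u$. The first factor has dimension $\deg u\cdot\rank\F$, so \eqref{eq:twist} follows from \eqref{eq:W}.

Let $d\geq1$ and $C=SS\F\cup T^*_XX$. An extension $k'/k$ of degree $n$ preserves $\dim M_X$ and raises both sides of the second equality of \eqref{eq:twist} to the $n$-th power. For the left hand side this is clear. For the right hand side, the projection $\sigma\colon X_{k'}\to X$ satisfies $\det(\sigma^*\G)=\det\G\circ\sigma_*$ and $\sigma_*\sigma^*=n$. Apply Lemma \ref{lem:pencil} to the union of the extensions of $k$ of $2$-power degree, and to the union of those of $3$-power degree. We obtain transversal pencils over two finite extensions of coprime degrees. It therefore suffices to prove \eqref{eq:twist} when $X$ has a transversal pencil over $k$.

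We use the notation of \ref{sub:pencil} and put
\[
z=-\sum_{u\in S}\dimtot\phi_u(\F,f)\cdot[u].
\]
Take $Z=CC\F$ in Proposition \ref{prop:cycles}. By \eqref{eq:restrict} and Theorem \ref{thm:BS} (2), we get
\begin{equation}\label{eq:rec1}
cc_X\F-2\,cc_H(\F|_H)+cc_A(\F|_A)=z\qquad\text{in }CH_0(X).
\end{equation}

Next, consider $K=Rg_*\pi^*(\F\otimes\G)-r\cdot Rg_*\pi^*\F$ on $P$. As $\G$ is smooth, we have $\phi(\pi^*(\F\otimes\G),g)=\phi(\pi^*\F,g)\otimes\pi^*\G$. By Lemma \ref{lem:finite} and Theorem \ref{thm:BS} (1), the complex $\phi(\pi^*\F,g)$ is supported on the finite set $S$. Since $g$ is proper, both direct images are smooth outside $f(S)$, in particular near $\infty$, and
\[
\phi_v(K)=\sum_{u\in S,\ f(u)=v}\Ind\bigl(\phi_u(\F,f)\cdot\G_{0,\bar u}\bigr)=\sum_{u\in S,\ f(u)=v}V_uW_u.
\]
Here $\Ind$ is induction to $G_v$ from the subgroup defined by the unramified extension with residue field $k(u)$, and $V_u=\Ind\phi_u(\F,f)$. The second equality is the projection formula together with \eqref{eq:W}. Because the extension is unramified,
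\[
\deg f(u)\cdot\dimtot V_u=\deg u\cdot\dimtot\phi_u(\F,f).
\]
Proposition \ref{prop:det} and \eqref{eq:W} now show that $M=R\Gamma_c(\A^1_{\bar k},K)-K_{\bar\infty}(-1)$ satisfies
\begin{equation}\label{eq:rec2}
\dim M=0\qquad\text{and}\qquad\det(\Frob_k;M)=\det\G(z).
\end{equation}

Define $M_H$ and $M_A$ like $M_X$, by restricting $\F$ and $\G$. The fiber $g^{-1}(\infty)$ is $H$, and $g^{-1}(\A^1)$ is the disjoint union of $U$ and $A\times\A^1$. Hence
\[
M=\bigl(M_X-M_H+M_A(-1)\bigr)-M_H(-1).
\]
By induction, $M_H$ and $M_A$ have dimension $0$. So $\dim M_X=0$, and the Tate twists do not affect determinants. Using \eqref{eq:rec2}, then the induction hypothesis, and then \eqref{eq:rec1}, we conclude that
\begin{align*}
\det(\Frob_k;M_X)&=\det\G(z)\cdot\det(\Frob_k;M_H)^2\cdot\det(\Frob_k;M_A)^{-1}\\
&=\det\G\bigl(z+2\,cc_H(\F|_H)-cc_A(\F|_A)\bigr)\\
&=\det\G(cc_X\F).\qedhere
\end{align*}
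\end{proof}

\end{document}
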